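\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\lc}{\lambda_{\mathrm{cr}}}\newcommand{\lR}{\lambda_{\R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Ground states at the threshold and optimal decay]
{Discrete diffraction managed solitons: Ground states at the threshold and optimal decay}
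\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Hundertmark and Lee showed that the diffraction management equation has
ground states above a critical power. Under weaker hypotheses, we characterize
when this threshold is positive and study the threshold itself. A positive
threshold is always attained for zero average diffraction. For positive average
diffraction it is attained for every sum of focusing powers, the mass critical
one included, but not for every admissible nonlinearity. For Kerr-like media
with zero or small average diffraction we remove the Ambrosetti--Rabinowitz
condition altogether.

We also find the optimal decay rates. For zero average diffraction solitons
decay at least like $B^{|x|}/|x|!$, up to a subexponential factor, where $B$ is
the maximal accumulated diffraction. This rate is exact for the Kerr
nonlinearity and piecewise analytic profiles. For positive average diffraction
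a tail either has exactly the exponential rate of the linear equation or decays
factorially. Both cases occur for ground states.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider solutions $\vp\in l^2(\Z)$ of the diffraction management equation
\begin{equation}\label{eq:DM}
 \omega\vp=-d\Delta\vp-Q,\qquad Q:=\int_\R T_{-r}\big[P(T_r\vp)\big]\,\mu(dr).
\end{equation}
Here $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$, $T_r=e^{ir\Delta}$, and
$d=d_{\rm av}\ge0$ is the average diffraction. Throughout, $\mu$ is a
probability measure supported in $[-B,B]$, where $B>0$. Any other total mass can
be absorbed into $P$. The equation models waveguide arrays whose diffraction has
a periodic mean zero part $d_0$, see \cite{AM} and \cite[Appendix D]{CHL}. In
that setting $\mu$ is the distribution of $D(s)=\int_0^sd_0$ over one period.

With $D_+f(x)=f(x+1)-f(x)$, the associated variational problem is
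\begin{gather*}
 E_\lambda=E^d_\lambda:=\inf\{H(f):\|f\|_2^2=\lambda\},\\
 H(f):=\frac d2\|D_+f\|_2^2-N(f),\qquad
 N(f):=\int\sum_{x\in\Z}V(|T_rf(x)|)\,\mu(dr).
\end{gather*}
We call a minimizer a \emph{ground state of power} $\lambda$. If $V\in C^1$ and
$V'(a)=O(a)$ at zero, then ground states solve \eqref{eq:DM} with
$P(z)=V'(|z|)z/|z|$. Our assumptions for the threshold theorem are
\begin{itemize}
\item[\textbf{V1)}] $V$ is continuous on $[0,\infty)$ and $V(a)=o(a^2)$ as $a\to0$.
\item[\textbf{V2)}] The function $w(a):=V(a)/a^{\gamma_0}$ is nondecreasing on
$(0,\infty)$ for some $\gamma_0>2$, or strictly increasing for $\gamma_0=2$.
\item[\textbf{V3)}] $V$ is positive somewhere.
\end{itemize}

Choi, Hundertmark and Lee \cite[Theorem 1.2]{CHL}, extending
\cite{Weinstein,Moeser}, assumed in addition that $\gamma_0>2$, which is the
Ambrosetti--Rabinowitz condition, and that
$|V'(a)|\lesssim a^{\gamma_1-1}+a^{\gamma_2-1}$ with $2<\gamma_1\le\gamma_2$.
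They found a threshold $\lc$ such that ground states exist for $\lambda>\lc$
and, if $d>0$, do not exist for $0<\lambda<\lc$. They gave sufficient conditions
for $\lc=0$ and for $\lc>0$. The case $\lambda=\lc$, and the range $\lambda<\lc$
for $d=0$, were left open \cite[Remarks 1.3 and 4.2]{CHL}. To address these, put
\[
 \kappa:=\limsup_{a\to0}\frac{V(a)}{a^6},\qquad
 \lR:=\begin{cases}\pi\sqrt{d/(8\kappa)}&\text{if }0<\kappa<\infty,\\
 \infty&\text{if }\kappa\le0.\end{cases}
\]
When finite, $\lR$ is the critical mass of a quintic NLS on the line.

\begin{theorem}[Threshold phenomenon, including the endpoint]\label{thm:threshold}
Assume V1 through V3 and $d\ge0$.
\begin{enumerate}
\item There is $0\le\lc<\infty$ with $E_\lambda=0$ for $\lambda\le\lc$ and
$-\infty<E_\lambda<0$ for $\lambda>\lc$. In the latter case all minimizing
sequences are precompact modulo translations.
\item If $d>0$, then $\lc>0$ if and only if $\kappa<\infty$. If $d=0$, then
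$\lc>0$ if and only if $V(a)\le0$ for some $a>0$.
\item If $d>0$, or if $w$ is strictly increasing, then there is no ground state
of power $0<\lambda<\lc$.
\item Let $\lc>0$. A ground state of power $\lc$ exists if $d=0$. It also exists
if $d>0$ and $\lc<\lR$. This inequality holds if $\kappa\le0$, and it holds if
$0<\kappa<\infty$ and
\begin{equation}\label{eq:ten}
 \liminf_{a\to0}\frac{V(a)-\kappa a^6}{a^{10}}>-\frac{11\kappa^2}{18d}.
\end{equation}
\item Let $V(a)=a^6/\sqrt{1+a^4}$. For every $\mu$, a ground state of power
$\lc$ exists if $0<d<11/9$ and does not exist if $d\ge124$.
\end{enumerate}
\end{theorem}

An immediate consequence is

\begin{corollary}\label{cor:powers}
Let $V(a)=\sum_{j=1}^Jc_ja^{s_j}$ with $c_j>0$ and $s_j>2$, or let
$V(a)=a^6-a^4$. For all $d\ge0$ and $\lambda>0$, a ground state of power
$\lambda$ exists if and only if $\lambda\ge\lc$.
\end{corollary}

\begin{remarks}
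(i) The potential in part (v) satisfies the hypotheses of \cite{CHL}, and it
equals $a^6-\frac12a^{10}+O(a^{14})$. So Corollary \ref{cor:powers} does not
extend to the whole class of \cite{CHL}, and \eqref{eq:ten} cannot be replaced
by $V(a)=\kappa a^6+O(a^{10})$.

(ii) For $d=0$, part (iii) covers every $V$ which is real analytic on
$(0,\infty)$, because $w$ is not constant when $\lc>0$. Some strictness is
needed: for $V(a)=(a-1)_+^4$ every $f$ with $\|f\|_2\le1$ is a ground state.

(iii) For pure powers in the continuum, existence at the threshold is due to
Choi and Lee \cite{CL}. Like them, we approach $\lc$ from above. The comparison
with $\lR$ is analogous to the one made for metric graphs in \cite{AST}.
Saturated nonlinearities, which V2 allows, were studied in the continuum in
\cite{HLRZ}. For the local equation on $\Z^n$, $n\ge2$, He, Ji and Tao
\cite{HJT} treat $\lambda\ne\lc$ when $V(a)/a^2$ is monotone.

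(iv) One cannot simply omit V2. Take $\mu=\delta_0$, $d=0$, and $V$ positive on
$(1,1.1)$ and negative on $(0,1)\cup(1.1,\infty)$. Then $E_{3/2}=-\max V<0$ is
not attained.
\end{remarks}

If the medium is Kerr-like at small amplitudes and $d$ is small, however, no
condition at larger amplitudes is needed.

\begin{theorem}[Existence without monotonicity]\label{thm:free}
Let $V(a)=W(a^2)$, where $W\in C^2[0,\infty)$ and $W(0)=W'(0)=0<W''(0)$. Assume
that $\mu$ is not a point mass. For every $\lambda>0$ there is $d_*>0$ such
that, for $0\le d<d_*$, all minimizing sequences for $E^d_\lambda$ are
precompact modulo translations. In particular, for $d=0$ there are ground states
of every power.
\end{theorem}

This includes the cubic-quintic potential $V(a)=a^4-a^6$. The compactness is
caused by the management: for this $V$, $\mu=\delta_0$ and $d=0$, the functions
$(\delta_0+\delta_L)/\sqrt2$, $L\neq0$, are all ground states. For the local
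subcritical equation, \cite{HJT} avoids monotonicity by rearrangement. That tool
is not available for $N$.

Next we turn to decay. Here we only assume
\begin{itemize}
\item[\textbf{P)}] $P$ is Borel measurable and, for some $\theta>1$,
$|P(z)|\lesssim|z|^\theta$ on bounded sets.
\end{itemize}
In the notation of \cite{CHL}, $\theta=\gamma_1-1$. Let $\nu_*$ and $\nu_{**}$
be the suprema of those $\nu$ for which $e^{\nu|x|}\vp$ and
$(|x|+1)^{\nu(|x|+1)}\vp$, respectively, lie in $l^2(\Z)$. For $d>0>\omega$,
Theorem 1.4 of \cite{CHL} gives
\[
 \nu_*\ge\bar\nu:=\operatorname{arcosh}\big(1+|\omega|/(2d)\big),
\]
and Remark 1.5 there leaves open whether the inequality can be strict.

\begin{theorem}[Tails for positive average diffraction]\label{thm:exp}\mbox{}
\begin{enumerate}
\item Assume P and $d>0>\omega$. For every solution $\vp$ of \eqref{eq:DM} there
are $c_\pm\in\C$ with
\[
 \vp(x)=c_\pm e^{-\bar\nu|x|}+O(e^{-\theta\bar\nu|x|})\quad\text{as }x\to\pm\infty.
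\]
If $c_\pm=0$, then for $\pm x\ge1$
\begin{equation}\label{eq:fact}
 |\vp(x)|\le\frac{B^{|x|}}{|x|!}\,e^{C|x|^{1/\theta}}.
\end{equation}
In particular, $\nu_*=\bar\nu$ or $\nu_*=\infty$.
\item Both cases occur. Let $V(a)=a^4/4$, $\lambda=1$ and $k\in\N$, and let
$\mu$ be uniform on $[-B,B]$, with $B$ small enough depending on $k$. For
$|B/d-k\pi|\le\pi/2$ the ground state is unique up to translations and phases.
It has $c_\pm\ne0$ at both ends of this range of $d$, and $c_+=c_-=0$ for some
$d$ in between.
\end{enumerate}
\end{theorem}

For $d=0$, Hundertmark and Lee \cite{HL} proved $\nu_{**}\ge\frac14$ for the
Kerr nonlinearity, and \cite[Theorem 1.7]{CHL} states
$\nu_{**}\ge1-\frac1{2\theta}$. The optimal constant is $1$. We call $d_0$
\emph{piecewise analytic} if a period splits into finitely many intervals, on
each of which $d_0$ is not identically zero and extends analytically to a
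neighborhood of the closure. Zigzag and sinusoidal profiles are examples.

\begin{theorem}[Optimal decay for zero average diffraction]\label{thm:fact}
Assume P, $d=0$ and $\omega\ne0$, and let $\vp\neq0$ solve \eqref{eq:DM}.
\begin{enumerate}
\item The bound \eqref{eq:fact} holds for all $x\ne0$. Hence $\nu_{**}\ge1$.
\item Let $P(z)=|z|^{\theta-1}z$ with an odd integer $\theta\ge3$. Let $\mu$
come from a piecewise analytic profile, and put $B=\max|D|$. Then
\[
 \limsup_{x\to\pm\infty}\big(|x|!\,|\vp(x)|\big)^{1/|x|}=B .
\]
Hence $\nu_{**}=1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(i) We do not use the decay bounds of \cite{CHL}. The boosting step in
\cite[Section 6.2]{CHL} appears to replace a sum of two terms by their product.
The bound stated there follows from Theorem \ref{thm:fact}(i) in any case.

(ii) We do not know whether Theorem \ref{thm:free} holds for all $d>0$, nor
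whether Theorem \ref{thm:fact}(ii) holds for all nonzero profiles. When
$\lc\ge\lR$, we have no general criterion for existence at the threshold.
\end{remarks}

Section \ref{sec:est} contains the estimates on the energy, and Section
\ref{sec:thr} proves Theorem \ref{thm:threshold}. The upper bounds on solutions
and the ground states without exponential tails are obtained in Section
\ref{sec:dec}, and the matching lower bound in Section \ref{sec:opt}. Theorem
\ref{thm:free} depends on the decay estimates, so it is proved last, in Section
\ref{sec:free}. Appendix \ref{app} collects weighted bounds for $T_r$ and a lemma
from complex analysis.

\section{Nonlinear estimates}\label{sec:est}

We write $A\lesssim A'$ for $A\le CA'$. The positive constants $c$ and $C$ may
change from line to line. Note that $T_r$ preserves $\|f\|_2$ and $\|D_+f\|_2$.

\subsection{Splitting the energy}
In this subsection we assume only V1.

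\begin{lemma}[Splitting]\label{lem:split}
On bounded subsets of $l^2(\Z)$, $H$ is bounded and uniformly continuous, and
$N(f)\to0$ as $\|f\|_\infty\to0$. If $g_k\rightharpoonup0$, then
$N(f+g_k)-N(f)-N(g_k)\to0$, and the same holds for $H$.
\end{lemma}

\begin{proof}
Boundedness and the claim for $\|f\|_\infty\to0$ follow from V1 and
\eqref{eq:weight}. Given $M,\eps>0$, we have
\begin{equation}\label{eq:BL}
 \big|V(|u+v|)-V(|v|)\big|\le\eps|v|^2+C_\eps|u|^2\qquad(|u|,|v|\le M).
\end{equation}
Indeed, if $|u|\le\eta|v|$ with $\eta$ small, the first term suffices, by V1 for
small $v$ and by uniform continuity for the other $v$. If $|u|>\eta|v|$, use
$|V(a)|\lesssim a^2$. Summing \eqref{eq:BL} gives uniform continuity.

For the last claim we follow Brezis and Lieb \cite{BL}. Take $u=T_rf(x)$ and
$v=T_rg_k(x)$, which tends to zero pointwise. Then
\[
 \big(\big|V(|u+v|)-V(|u|)-V(|v|)\big|-\eps|v|^2\big)_+\le C'_\eps|u|^2 .
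\]
Apply dominated convergence and let $\eps\to0$. The kinetic cross term tends to
zero by weak convergence.
\end{proof}

Thus $\lambda\mapsto E_\lambda$ is finite and continuous on $[0,\infty)$.
Normalized indicator functions of long intervals give $E_\lambda\le0$, and the
functions $f+g(\cdot-k)$ give
$E_{\lambda_1+\lambda_2}\le E_{\lambda_1}+E_{\lambda_2}$. In particular,
$E_\lambda$ is nonincreasing.

\begin{lemma}\label{lem:profile}
Let $\|f_k\|_2^2\to\lambda$, $H(f_k)\to E_\lambda$ and $\|f_k\|_\infty\ge c>0$.
After translations, a subsequence converges weakly to a ground state $f$ of some
power $\lambda_1\in[c^2,\lambda]$, and
\[
 E_\lambda=E_{\lambda_1}+E_{\lambda-\lambda_1},\qquad
 H(f_k-f)\to E_{\lambda-\lambda_1}.
\]
The convergence is strong if $\lambda_1=\lambda$. If $E_\lambda<0$, the lower
bound on $\|f_k\|_\infty$ is automatic for large $k$.
\end{lemma}

\begin{proof}
Translate so that $|f_k(0)|\ge c$, and let $f$ be a weak limit. Then
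$\|f_k-f\|_2^2\to\lambda-\lambda_1$, and
\[
 E_\lambda=H(f)+\lim H(f_k-f)\ge E_{\lambda_1}+E_{\lambda-\lambda_1}\ge E_\lambda .
\]
So equality holds throughout. The last claim follows from Lemma \ref{lem:split}.
\end{proof}

\subsection{Comparison with the continuum}

\begin{lemma}\label{lem:GN}
Every $f\in l^2(\Z)$ satisfies $\|f\|_\infty^2\le\|f\|_2\|D_+f\|_2$ and
\begin{equation}\label{eq:GN}
 \|f\|_6^6\le\Big(\frac4{\pi^2}\|f\|_2^4+\frac52\|f\|_\infty^4\Big)\|D_+f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The piecewise linear interpolation $F$ of $|f|$ obeys $\|F\|_{L^2}\le\|f\|_2$
and $\|F'\|_{L^2}\le\|D_+f\|_2$. The error formula for the trapezoidal rule gives
\[
 \|f\|_6^6\le\|F\|_{L^6}^6+\tfrac{30}{12}\|f\|_\infty^4\|D_+f\|_2^2 .
\]
Now use $\|F\|_{L^\infty}^2\le\|F\|_{L^2}\|F'\|_{L^2}$ and the sharp inequality
$\|F\|_{L^6}^6\le\frac4{\pi^2}\|F\|_{L^2}^4\|F'\|_{L^2}^2$ on $H^1(\R)$, due to
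Sz.-Nagy \cite{Nagy}.
\end{proof}

For a pulse of width $1/\eps$, discreteness lowers the kinetic energy at order
$\eps^4$. The next lemma shows that the management reduces the sextic term by at
most $O(\eps^6)$. This is the reason for Theorem \ref{thm:threshold}(iv).

\begin{lemma}[Wide pulses]\label{lem:wide}
Let $\psi(y)=(\cosh y)^{-1/2}$, and let $f_\eps$ be the positive multiple of
$x\mapsto\psi(\eps x)$ of power $\lambda$. As $\eps\to0$, uniformly in $|r|\le B$,
\begin{gather*}
 \|T_rf_\eps-f_\eps\|_2=O(\eps^2),\qquad
 \|D_+f_\eps\|_2^2=\frac\lambda8\eps^2-\frac{11\lambda}{1536}\eps^4+O(\eps^6),\\
 \|T_rf_\eps\|_6^6\ge\frac{\lambda^3}{2\pi^2}\eps^2-C\eps^6,\qquad
 \|T_rf_\eps\|_{10}^{10}=\frac{3\lambda^5}{8\pi^4}\eps^4+o(\eps^4).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\int\psi^2=\pi$, $\int\psi^6=\frac\pi2$ and
$\int\psi^{10}=\frac{3\pi}8$. From $\psi''=\frac14\psi-\frac34\psi^5$ we get
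$\int(\psi')^2=\frac\pi8$ and $\int(\psi'')^2=\frac{11\pi}{128}$.

By Poisson summation, $\eps\sum_x\Phi(\eps x)=\int\Phi+O(\eps^n)$ for every $n$,
uniformly for $\Phi$ in bounded subsets of the Schwartz space. Hence
$f_\eps(x)=(1+O(\eps^n))(\lambda\eps/\pi)^{1/2}\psi(\eps x)$, and the last two
claims hold for $r=0$. The second claim follows in the same way from
\[
 \int|\psi(y+\eps)-\psi(y)|^2dy=\eps^2\int(\psi')^2-\frac{\eps^4}{12}\int(\psi'')^2+O(\eps^6).
\]
Since $\|\Delta^jf_\eps\|_2=O(\eps^{2j})$, the first claim holds, and it gives
the fourth for all $r$. Finally, $f_\eps$ is real, so convexity yields
\[
 \|T_rf_\eps\|_6^6-\|f_\eps\|_6^6\ge6\la f_\eps^5,(\cos(r\Delta)-1)f_\eps\ra
 \ge-3B^2\|f_\eps\|_{10}^5\|\Delta^2f_\eps\|_2\ge-C\eps^6.\qedhere
\]
\end{proof}

\section{The threshold}\label{sec:thr}

In this section we assume V1 through V3.

\begin{lemma}\label{lem:scale}
Let $f\ne0$, $H(f)\le0$ and $t>1$. Then $H(tf)\le t^2H(f)$. The inequality is
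strict if $H(f)<0$, if $d>0$, or if $w$ is strictly increasing.
\end{lemma}

\begin{proof}
By V2, $N(tf)\ge t^{\gamma_0}N(f)$, strictly so if $w$ is strictly increasing.
Thus $H(tf)\le t^2H(f)-(t^{\gamma_0}-t^2)N(f)$. Moreover,
$N(f)=\frac d2\|D_+f\|_2^2-H(f)$ is nonnegative, and it is positive if $d>0$ or
$H(f)<0$.
\end{proof}

Since $E_\lambda\le0$, it follows that $E_\lambda/\lambda$ is nonincreasing.

\begin{proposition}\label{prop:exist}
Under the hypotheses of Lemma \ref{lem:profile} there is a ground state of power
$\lambda$. If $E_\lambda<0$, then $\lambda_1=\lambda$.
\end{proposition}

\begin{proof}
We have $E_{\lambda-\lambda_1}\ge(1-\lambda_1/\lambda)E_\lambda$, so
$H(f)\le(\lambda_1/\lambda)E_\lambda$. With $t^2=\lambda/\lambda_1$ we get
$H(tf)\le t^2H(f)\le E_\lambda$, so $tf$ is a ground state. If $E_\lambda<0$ and
$t>1$, the first inequality would be strict, which is impossible.
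\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(i) Let $\lc:=\sup\{\lambda\ge0:E_\lambda=0\}$. By monotonicity, continuity and
Proposition \ref{prop:exist}, we only have to show $\lc<\infty$. By V3,
$w_\infty:=\lim_{a\to\infty}w(a)\in(0,\infty]$. For $f\neq0$, monotone
convergence gives
\[
 t^{-\gamma_0}N(tf)\to w_\infty\int\|T_rf\|_{\gamma_0}^{\gamma_0}\,\mu(dr)>0
 \qquad(t\to\infty).
\]
If $\gamma_0>2$, then $H(tf)<0$ for large $t$. If $\gamma_0=2$, the same holds
once we choose $f$ with $\frac d2\|D_+f\|_2^2<w_\infty\|f\|_2^2$.

(ii) Let $d>0$. If $\kappa<\infty$, then $V(a)\le Ca^6$ on $[0,1]$. For
$\|f\|_2^2=\lambda\le1$, \eqref{eq:GN} gives $N(f)\le C\lambda^2\|D_+f\|_2^2$.
So $\lc>0$. If $\kappa=\infty$, then $V$ is positive and increasing by V2. Lemma
\ref{lem:wide} gives $|T_rf_\eps(x)|\ge c\sqrt\eps$ for $|x|\le1/\eps$ and small
$\eps$. Hence
\[
 H(f_\eps)\le C\eps^2-\eps^{-1}V(c\sqrt\eps),
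\]
which is negative along a sequence $\eps\to0$. So $\lc=0$.

Let $d=0$. If $V(a_1)\le0$ for some $a_1>0$, then $V\le0$ on $[0,a_1]$ and
$\lc\ge a_1^2$. Otherwise $N(f)>0$ for all $f\ne0$, and $\lc=0$.

(iii) A ground state $f$ of power $\lambda<\lc$ has $H(f)=0$. Lemma
\ref{lem:scale} then gives $H(tf)<0$ for all $t>1$, contrary to $\lambda<\lc$.

(iv) Let $f_k$ be ground states whose powers decrease strictly to $\lc$. Then
$0>H(f_k)\to E_{\lc}$. By Proposition \ref{prop:exist} it suffices to exclude
$\|f_k\|_\infty\to0$. In that case $\|T_rf_k\|_\infty\to0$ uniformly in
$|r|\le B$. If $d=0$, then $V\le0$ near zero by (ii), so $H(f_k)\ge0$ for large
$k$, a contradiction. If $d>0$, then $\kappa<\infty$, and \eqref{eq:GN} gives
\[
 \frac d2<\frac{N(f_k)}{\|D_+f_k\|_2^2}\le\frac4{\pi^2}\max(\kappa,0)\lc^2+o(1),
\]
which contradicts $\lc<\lR$.

If $\kappa\le0$, then $\lc<\lR$ by (i). Now let $\kappa>0$, and suppose that
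$V(a)\ge\kappa a^6+\beta a^{10}$ for small $a$. By Lemma \ref{lem:wide},
\begin{equation}\label{eq:expand}
 H(f_\eps)\le\frac{d\lambda}{16}\Big(1-\frac{\lambda^2}{\lR^2}\Big)\eps^2
 -\lambda\Big(\frac{11d}{3072}+\frac{3\beta\lambda^4}{8\pi^4}\Big)\eps^4+o(\eps^4).
\end{equation}
At $\lambda=\lR$ the first bracket vanishes and the second equals
$\frac d{3072}(11+18\beta d/\kappa^2)$. Under \eqref{eq:ten} we can choose
$\beta$ so that this is positive. Then $E_{\lR}<0$, that is, $\lc<\lR$.

(v) Here $\gamma_0=4$, $\kappa=1$ and $V(a)\ge a^6-\frac12a^{10}$. So
\eqref{eq:ten} holds for $d<11/9$, and \eqref{eq:expand} shows $\lc\le\lR$ for
all $d>0$. It remains to show that $H(f)>0$ whenever $d\ge124$ and
$\|f\|_2^2=\lambda=\lR$. Then $\lc=\lR$, and $E_{\lc}=0$ is not attained.

Suppose that $H(f)\le0$, and put $K=\|D_+f\|_2^2>0$. For some $r$, the function
$g=T_rf$ satisfies $\sum_xV(|g(x)|)\ge dK/2$. Since $V(a)\le a^4$,
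\[
 \|g\|_\infty^4\le\lambda K\le\frac{2\lambda^2}d\|g\|_\infty^2=\frac{\pi^2}4\|g\|_\infty^2 .
\]
Thus $\|g\|_\infty^4<6.1$. By convexity, $(1+s)^{-1/2}\le1-s/10$ on $[0,6.1]$,
so $V(|g|)\le|g|^6-\frac1{10}|g|^{10}$. By the Cauchy--Schwarz inequality,
$\|g\|_{10}^{10}\ge\|g\|_6^{12}/\lambda\ge d^2K^2/(4\lambda)$. Now \eqref{eq:GN}
yields
\[
 \frac d2K\le\frac d2K+\frac52\lambda K^2-\frac{d^2K^2}{40\lambda}.
\]
So $d^2\le100\lambda^2=\frac{25}2\pi^2d$, and $d<124$.
\end{proof}

\section{Exponential and factorial decay}\label{sec:dec}

Assume P, and let $\vp$ solve \eqref{eq:DM}. If $d>0>\omega$, set
\[
 \xi:=e^{\bar\nu},\qquad G(x):=\frac{\xi^{-|x|}}{d(\xi-\xi^{-1})}.
\]
If $d=0\ne\omega$, set $\xi:=\infty$ and $G:=-\omega^{-1}\delta_0$. In both
cases $\vp=G*Q$. By reflection it suffices to study $x\to+\infty$, so we use the
norms
\[
 \|f\|_{(t)}:=\sup_{x\in\Z}t^x|f(x)|,\qquad t\ge1 .
\]
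As in \cite{CHL}, we first prove some decay and then improve it.

\subsection{A first exponential bound}

\begin{lemma}\label{lem:some}
We have $\|\vp\|_{(t)}<\infty$ for $1\le t<\xi$.
\end{lemma}

\begin{proof}
The set $\{T_r\vp:|r|\le B\}$ is compact in $l^2(\Z)$. So for each $\eps>0$
there is $K$ with $|P(T_r\vp(x))|\le\eps|T_r\vp(x)|$ for $x>K$ and $|r|\le B$.
Let $\chi(x)=\min(t^x,M)$. By \eqref{eq:weight} and \eqref{eq:conv},
\[
 \|\chi\vp\|_\infty\le C\big(t^K+\eps\|\chi\vp\|_\infty\big),
\]
with $C$ independent of $\eps$ and $M$. Take $\eps=1/(2C)$ and let $M\to\infty$.
\end{proof}

\subsection{Improving the rate}
Since $\|P(T_r\vp)\|_{(t^\theta)}\lesssim\|T_r\vp\|_{(t)}^\theta$, the bound
\eqref{eq:weight2} gives
\begin{equation}\label{eq:boost}
 \|Q\|_{(t^\theta)}\le Ce^{Bt^\theta+\theta Bt}\|\vp\|_{(t)}^\theta\qquad(t\ge1).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:exp}(i) and \ref{thm:fact}(i)]
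Let $d>0$. By Lemma \ref{lem:some} and \eqref{eq:boost}, $\|Q\|_{(t)}<\infty$
for $t<\xi^\theta$. So the series $c_+:=G(0)\sum_y\xi^yQ(y)$ converges
absolutely. For $t>\xi$,
\begin{equation}\label{eq:rem}
 |\vp(x)-c_+\xi^{-x}|=G(0)\Big|\sum_{y>x}(\xi^{x-y}-\xi^{y-x})Q(y)\Big|
 \le\frac{G(0)\xi}{t-\xi}\,t^{-x}\|Q\|_{(t)} .
\end{equation}
Choosing $t\in(\xi,\xi^\theta)$ shows $\|\vp\|_{(\xi)}<\infty$. Then
\eqref{eq:boost} allows $t=\xi^\theta$ in \eqref{eq:rem}, which proves the
asymptotic formula.

Now suppose that $c_+=0$ or $d=0$, and put $t_0=\xi$ or $t_0=2$, respectively.
Then $\|\vp\|_{(t)}\le C\|Q\|_{(t)}$ uniformly in $t\ge t_0^\theta$. Thus
$\ell(t):=\max(0,\log\|\vp\|_{(t)})$ satisfies $\ell(t_0)<\infty$ and
\begin{equation}\label{eq:rec}
 \ell(t^\theta)\le Bt^\theta+Ct+\theta\ell(t)\qquad(t\ge t_0).
\end{equation}
Since $\|\vp\|_{(s)}\le\|\vp\|_\infty+\|\vp\|_{(t)}$ for $s\le t$, iteration
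shows that $\ell$ is locally bounded. For large $t$, \eqref{eq:rec} gives
$\ell(t^\theta)/t^\theta\le C+\frac12\ell(t)/t$, so $\ell(t)/t$ is bounded.
Inserting this in \eqref{eq:rec}, we arrive at
\begin{equation}\label{eq:type}
 \|\vp\|_{(t)}\le\exp\big(Bt+Ct^{1/\theta}\big)\qquad(t\ge1).
\end{equation}
For large $x$, take $t=x/B$ and use Stirling's formula to obtain \eqref{eq:fact}.
\end{proof}

\subsection{Ground states without exponential tails}

\begin{proof}[Proof of Theorem \ref{thm:exp}(ii)]
Step 1: Uniqueness. We continue from the uncoupled lattice, in the spirit of
\cite{MA}. Ground states exist by Theorem \ref{thm:threshold}. As $(d,B)\to0$,
$H$ tends to $-\frac14\|\cdot\|_4^4$ uniformly on the unit sphere. So ground
states satisfy $\|\vp\|_\infty^2\ge\|\vp\|_4^4\to1$. Normalize them by a
translation and a phase so that $\vp(0)=\|\vp\|_\infty$. Then $\vp\to\delta_0$
and $\omega=d\|D_+\vp\|_2^2-4N(\vp)\to-1$.

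Let $\mathcal X=\{f\in l^2(\Z):\im f(0)=0\}$, and let $\Pi$ be the real
orthogonal projection onto $\mathcal X$. The map
\[
 (\vp,\omega)\mapsto\Big(\Pi\Big[-d\Delta\vp-\omega\vp-\frac12\int_{-1}^1T_{-Bs}P(T_{Bs}\vp)\,ds\Big],\ \|\vp\|_2^2-1\Big)
\]
of $\mathcal X\times\R$ into itself is smooth, jointly with $(d,B)$. For $d=B=0$
its derivative at $(\delta_0,-1)$ is
\[
 (h,\eta)\mapsto\big(h-(3h(0)+\eta)\delta_0,\ 2h(0)\big),
\]
which is invertible. By the implicit function theorem, the normalized ground
state is unique for small $(d,B)$, and $(\vp,\omega)$ depends continuously on
$(d,B)$. Reflection and complex conjugation preserve $H$, the latter because
$\mu$ is even. So $\vp$ is real and even, and $c_+=c_-\in\R$.

Step 2: The tail coefficient. Let $d=B/\tau$ with $|\tau-k\pi|\le\pi/2$, and let
$B\to0$. All limits below are uniform in $\tau$. We have $d\xi\to1$ and
$G(0)\to1$. Put $t=d^{-1/2}$ and $\chi(x)=t^{|x|}$. Then
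$\|\chi\vp\|_\infty<\infty$ by Lemma \ref{lem:some}. Moreover, $Bt\to0$,
$\sum_yG(y)t^{|y|}\to1$, and $T_r\vp\to\delta_0$ uniformly in $|r|\le B$. So
\eqref{eq:weight} and \eqref{eq:conv} give
\[
 \|\chi\vp\|_\infty\le1+o(1)+o(1)\|\chi\vp\|_\infty .
\]
Hence $|T_r\vp(x)|\le2t^{-|x|}$ for small $B$. As $\xi/t^3\to0$, it follows that
\[
 \sum_xP(T_r\vp(x))\xi^x=1+o(1),
\]
and the series converges uniformly in $r$ and $\tau$. By \eqref{eq:gen} and
$\zeta(\xi)=|\omega|/d$,
\[
 c_+=\frac{G(0)}{2B}\int_{-B}^Be^{-ir|\omega|/d}\sum_xP(T_r\vp(x))\xi^x\,dr
 =\frac{\sin\tau}\tau+o(1).
\]
So $c_+$ is a continuous real function of $\tau$ with opposite signs at
$\tau=(k\pm\frac12)\pi$. It vanishes somewhere in between.
\end{proof}

\section{Optimality of the factorial rate}\label{sec:opt}

We use the generating function $\hat f$ and the symbol $\zeta$ from
\eqref{eq:gen}. Generating functions and the Phragm\'en--Lindel\"of principle
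were used in \cite{JLMP} to prove uniqueness theorems for linear discrete
Schr\"odinger evolutions. Here we have to exclude cancellation in the integral
over $r$.

\begin{proof}[Proof of Theorem \ref{thm:fact}(ii)]
It suffices to treat $x\to+\infty$. Replacing $(\vp,D)$ by $(\bar\vp,-D)$ if
necessary, we may assume $B=\max D$.

Step 1: The measure near $B$. The maximum of $D$ is attained at finitely many
points $s_0$ of a period. On each side of such a point, $y=B-D(s)$ is analytic
in $|s-s_0|$ and vanishes to finite order. So $|s-s_0|$ is a convergent power
series in a root of $y$, with positive leading coefficient. Adding the
derivatives of these series shows that
\[
 \mu(dr)=\rho(B-r)\,dr\ \text{ on }[B-\eps,B],\qquad\rho(y)=y^{\alpha-1}h(y^{1/q}).
\]
Here $\alpha>0$, $q\in\N$, and $h$ is holomorphic near $0$ with $h(0)>0$. We fix
$\eps$ so small that $\rho$ continues holomorphically to $0<|y|<2\eps$ on the
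Riemann surface of the logarithm.

Step 2: The nonlinearity near $B$. Let $u=T_B\vp$. For large $|z|$ write
\[
 s=|z|^{1/\theta},\qquad m=\|u\|_{(s)},\qquad n=\|s^xu\|_\theta .
\]
By \eqref{eq:type} and \eqref{eq:weight2}, $\|u\|_{(2s)}\le e^{Cs}$. So the
sites $|x|>C's$ contribute $O(e^{-s})$ to $n$ if $C'$ is large. Since $u\ne0$,
this gives
\begin{equation}\label{eq:mn}
 s^{-C}\le m\le e^{Cs},\qquad n^\theta\lesssim s\,m^\theta .
\end{equation}
Define
\[
 g(y,z):=\sum_x\big(T_{-y}u(x)\big)^{(\theta+1)/2}\big(T_y\bar u(x)\big)^{(\theta-1)/2}z^x .
\]
This is holomorphic for $y\in\C$ and $|z|>1$. For real $y$ it is the generating
function of $P(T_{B-y}\vp)$. In the norm $\|s^x\cdot\|_\theta$ the operator
$\Delta$ is bounded by $4s$. Expanding the exponentials and using H\"older's
inequality, we find
\begin{equation}\label{eq:g}
 |g(0,z)|\le n^\theta,\qquad|g(y,z)-g(0,z)|\le(e^{4\theta s|y|}-1)n^\theta .
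\end{equation}
In particular, $|g(y,z)|\le e^{Cs}$ for bounded $y$.

Step 3: Rotating the contour. For $0\le j\le11$ let
$\phi_j=\frac\pi2+\frac{j\pi}6$ and
\[
 F_j(z):=\int_0^{\eps e^{-ij\pi/6}}e^{iy\zeta(z)}g(y,z)\rho(y)\,dy,
\]
where we integrate along a segment. If $|\arg z-\phi_j|\le\pi/3$, then
$|e^{iy\zeta(z)}|\lesssim e^{-|yz|/2}$ on this segment, and so
$|F_j(z)|\le e^{Cs}$.

By part (i), the upper limit in the theorem is at most $B$. Suppose it is
smaller. Then $|\hat\vp(z)|\lesssim e^{B'|z|}$ for $|z|\ge2$, with some $B'<B$.
Equation \eqref{eq:DM} reads
\[
 -\omega e^{iB\zeta(z)}\hat\vp(z)=\int e^{i(B-r)\zeta(z)}g(B-r,z)\,\mu(dr).
\]
On the ray $\arg z=\phi_0$ the left side is exponentially small, and so is the
contribution of $r<B-\eps$ to the right side. Hence $F_0$ is exponentially small
on this ray.

If $F_j$ is exponentially small on $\arg z=\phi_j$, then by Lemma \ref{lem:PL}
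it is so on the sector $|\arg z-\phi_j|\le\pi/6$. By Cauchy's theorem,
$F_{j+1}-F_j$ is an integral over an arc of $|y|=\eps$, and this integral is
exponentially small on $\arg z=\phi_{j+1}$. By induction, each $F_j$ is
exponentially small on $|\arg z-\phi_j|\le\pi/6$. These sectors cover the plane.

Step 4: The contradiction. By Cauchy's inequality, each large circle contains a
point $z$ with $|g(0,z)|\ge m^\theta$. Choose $j$ so that $z$ lies in the $j$th
sector. Watson's lemma gives
\[
 \Big|\int_0^{\eps e^{-ij\pi/6}}e^{iy\zeta(z)}\rho(y)\,dy\Big|
 =\big(\Gamma(\alpha)h(0)+o(1)\big)|z|^{-\alpha}.
\]
Together with \eqref{eq:g} and \eqref{eq:mn}, this shows
\[
 |F_j(z)|\ge c|z|^{-\alpha}m^\theta-Cs|z|^{-\alpha-1}n^\theta
 \ge(c-Cs^{2-\theta})|z|^{-\alpha}m^\theta .
\]
As $\theta\ge3$, the right side is at least $|z|^{-C}$ for large $|z|$. This
contradicts Step 3.
\end{proof}

\section{Existence without monotonicity}\label{sec:free}

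We assume the hypotheses of Theorem \ref{thm:free} and, until its proof, that
$d=0$. Then $N$ is of class $C^2$ on $l^2(\Z)$, and P holds with $\theta=3$. We
will show that any two ground states can be combined so as to lower their total
energy. Proving strict subadditivity through the interaction of tails is a
familiar idea, see for example \cite{GLN}. Here no asymptotic formula for the
tails is available, so we sum over all separations with exponential weights.

Fix $a_0,c_0>0$ with $W''\ge c_0$ on $[0,4a_0^2]$. For bounded $u,v\in\C$,
\begin{equation}\label{eq:taylor}
 V(|u+v|)-V(|u|)-V(|v|)=\re\big(\overline{P(u)}v+\overline{P(v)}u\big)+O(|u|^2|v|^2).
\end{equation}
To see this, assume $|v|\le|u|$ and expand around $u$, noting that the Hessian
of $W(|z|^2)$ is $O(|z|^2)$. For $|u|,|v|\le a_0$, convexity of $W$ gives
\begin{equation}\label{eq:attract}
 \tfrac12V(|u+v|)+\tfrac12V(|u-v|)\ge W(|u|^2+|v|^2)\ge V(|u|)+V(|v|)+c_0|u|^2|v|^2 .
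\end{equation}

\begin{lemma}\label{lem:omega}
Every ground state $f\neq0$ has a Lagrange multiplier $\omega<0$.
\end{lemma}

\begin{proof}
Since $E_\lambda$ is nonincreasing, $H(tf)\ge H(f)$ for $0<t<1$. So
$\omega\le0$. Suppose that $\omega=0$, that is, $DN(f)=0$. Then
$D^2N(f)[h,h]\le0$ whenever $\re\la f,h\ra=0$.

Let $u_r=T_rf$, and choose $K$ so that $|u_r(x)|\le a_0$ for $|x|>K$ and
$|r|\le B$. The Hessian of $W(|z|^2)$ at $u$ in the direction $v$ is
\[
 2W'(|u|^2)|v|^2+4W''(|u|^2)(\re\bar uv)^2 ,
\]
which is at least $2c_0|u|^2|v|^2$ if $|u|\le a_0$. Therefore
\[
 \int\sum_{x>K}|u_r(x)|^2|T_rh(x)|^2\,\mu(dr)\lesssim\int\sum_{|x|\le K}|T_rh(x)|^2\,\mu(dr).
\]
Both sides are unchanged if $h$ is multiplied by a phase, so this holds for all
$h\in l^2(\Z)$. Take $h(x)=t^x\mathbf 1_{x\le M}$ with $t>1$, and let
$M\to\infty$. By \eqref{eq:weight} with $\chi(x)=(2t)^{-x}$, we have
$T_rh(x)\to e^{ir\zeta(t)}t^x$ uniformly in $|r|\le B$. Fatou's lemma gives
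\[
 \int\sum_{x>K}|u_r(x)|^2t^{2x}\,\mu(dr)\lesssim t^{2K}.
\]
Letting $t\to\infty$, we see that $u_r$ vanishes on $x>K$ for $\mu$-almost all
$r$, hence for two values $r\ne r'$. Then
$e^{i(r-r')\zeta}=\hat u_r/\hat u_{r'}$ is meromorphic at infinity, which is
false.
\end{proof}

\begin{proposition}[Strict subadditivity]\label{prop:bind}
If there are ground states $f$ and $g$ of powers $\lambda_1,\lambda_2>0$, then
$E_{\lambda_1+\lambda_2}<E_{\lambda_1}+E_{\lambda_2}$.
\end{proposition}

\begin{proof}
Let $\lambda=\lambda_1+\lambda_2$ and suppose, to the contrary, that
\begin{equation}\label{eq:nobind}
 N(h)\le N(f)+N(g)\quad\text{whenever }\|h\|_2^2=\lambda .
\end{equation}
Put $u_r=T_rf$, $v_r=T_rg$ and $g_L(x)=g(L-x)$. Choose $K$ so that
$|u_r(x)|,|v_r(x)|\le a_0$ for $|x|>K$ and $|r|\le B$. Define
\begin{gather*}
 J_L:=\int\sum_x|u_r(x)|^2|v_r(L-x)|^2\,\mu(dr),\\
 X_r(t):=\sum_x|u_r(x)|^2t^{2x},\qquad Y_r(t):=\sum_x|v_r(x)|^2t^{2x}.
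\end{gather*}
By Lemma \ref{lem:omega}, the multipliers $\omega_f$ and $\omega_g$ are
negative. So \eqref{eq:type} applies to $f$ and $g$, and for $t\ge1$
\begin{equation}\label{eq:J}
 \sum_{L\in\Z}J_Lt^{2L}=\int X_r(t)Y_r(t)\,\mu(dr)\le e^{Ct}.
\end{equation}

Step 1: The linear interaction. Let $\sigma=|\la f,g_L\ra|$. Choose the phase in
$h=f+e^{i\vartheta}g_L$ so that $\|h\|_2^2=\lambda+2\sigma$. By
\eqref{eq:taylor} and \eqref{eq:DM},
\[
 N(h)=N(f)+N(g)+(|\omega_f|+|\omega_g|)\sigma+O(J_L).
\]
As $L\to\infty$, we have $\sigma\to0$. Lemma \ref{lem:split}, applied to the
potential $aV'(a)$, gives $DN(h)[h]\to|\omega_f|\lambda_1+|\omega_g|\lambda_2$.
Rescaling $h$ to power $\lambda$ changes $N$ by
$-\frac\sigma\lambda DN(h)[h]+O(\sigma^2)$. So \eqref{eq:nobind} implies
\[
 \Big(\frac{|\omega_f|\lambda_2+|\omega_g|\lambda_1}\lambda+o(1)\Big)\sigma\lesssim J_L .
\]
Thus $|\la f,g_L\ra|\lesssim J_L$ for large $L$. By unitarity,
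$\la f,g_L\ra=(\overline{u_r}*v_r)(L)$ for every $r$. Using \eqref{eq:J} with
$t^2=2|z|$, we obtain
\begin{equation}\label{eq:first}
 \big|\widehat{\overline{u_r}}(z)\,\hat v_r(z)\big|
 =\Big|\sum_L\la f,g_L\ra z^L\Big|\le e^{C|z|^{1/2}}\qquad(|z|\ge2).
\end{equation}

Step 2: The quadratic interaction. For any $L\in\Z$, now choose $\vartheta$ with
$\re\la f,e^{i\vartheta}g_L\ra=0$. Both functions $f\pm e^{i\vartheta}g_L$ have
power $\lambda$, and we average \eqref{eq:nobind} over the two. Where $|x|>K$
and $|L-x|>K$ we use \eqref{eq:attract}. Elsewhere we use \eqref{eq:taylor},
whose linear terms cancel in the average. The result is
\[
 J_L\lesssim\int\sum_{|x|\le K}\big(|u_r(L-x)|^2+|v_r(L-x)|^2\big)\,\mu(dr).
\]
Multiplying by $t^{2L}$ and summing gives
\begin{equation}\label{eq:second}
 \int X_r(t)Y_r(t)\,\mu(dr)\lesssim t^{2K}\int\big(X_r(t)+Y_r(t)\big)\,\mu(dr)\qquad(t\ge1).
\end{equation}

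Step 3: The contradiction. Suppose first that there is no $r\in\supp\mu$ for
which $u_r$ or $v_r$ vanishes identically on $x>K$. By compactness,
$X_r(t),Y_r(t)\ge ct^{2K+2}$ on $\supp\mu$. This contradicts \eqref{eq:second}
for large $t$.

So, after exchanging $f$ and $g$ if necessary, some $u_{r_0}$ vanishes on $x>K$.
Then $|\hat u_{r_0}(z)|$ and $|\widehat{\overline{u_{r_0}}}(z)|$ are comparable
to a power of $|z|$ near infinity. By \eqref{eq:first},
$|\hat v_{r_0}(z)|\le e^{C|z|^{1/2}}$ there. Let $r_1\in\supp\mu$ be farthest
from $r_0$, and put $b=|r_1-r_0|>0$. By Parseval's identity, $X_r(t)$ is the
mean of $|e^{i(r-r_0)\zeta}\hat u_{r_0}|^2$ over $|z|=t$, and similarly for
$Y_r(t)$. Since $\im\zeta(te^{i\phi})=(t-t^{-1})\sin\phi$, we get for
$r\in\supp\mu$
\begin{equation}\label{eq:XY}
 X_r+Y_r\le e^{2bt+o(t)},\qquad X_{r_1}=e^{2bt+o(t)},\qquad
 X_rY_r\ge e^{-4|r-r_1|t}X_{r_1}Y_{r_1}.
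\end{equation}

There is $\eta>0$ with $Y_{r_1}(t)\ge e^{\eta t}$ along a sequence $t\to\infty$.
Otherwise $|\hat v_{r_1}(z)|\le e^{o(|z|)}$, and
$\hat v_{r_0}=e^{i(r_0-r_1)\zeta}\hat v_{r_1}$ is exponentially small on one
half of the imaginary axis. Repeated use of Lemma \ref{lem:PL} would make it
exponentially small in all directions. This forces $v_{r_0}=0$, which is false.

The set $|r-r_1|\le\eta/8$ has positive $\mu$-measure. By \eqref{eq:XY}, along
our sequence the left side of \eqref{eq:second} is at least
$e^{(2b+\eta/2)t+o(t)}$. The right side is at most $e^{2bt+o(t)}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
First let $d=0$. Since $V$ is positive near zero, widely spread functions show
$E_\lambda<0$ for all $\lambda>0$. Let $\|f_k\|_2^2\to\lambda$ and
$H(f_k)\to E_\lambda$, and apply Lemma \ref{lem:profile}. If
$\lambda_1<\lambda$, apply it again to $f_k-f$. This gives a second ground
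state, of some power $\lambda_2>0$, and by Proposition \ref{prop:bind}
\[
 E_\lambda=E_{\lambda_1}+E_{\lambda_2}+E_{\lambda-\lambda_1-\lambda_2}
 >E_{\lambda_1+\lambda_2}+E_{\lambda-\lambda_1-\lambda_2}\ge E_\lambda .
\]
Hence $\lambda_1=\lambda$, which proves precompactness. So ground states of all
powers exist, and $E^0$ is strictly subadditive.

Now suppose that precompactness fails at power $\lambda$ for a sequence
$d_k\to0$. Note that $0\le E^d_s-E^0_s\le2ds$. For large $k$, Lemmas
\ref{lem:split} and \ref{lem:profile} give ground states $f_k$ for $d_k$, of
powers $\lambda_k\in[c,\lambda)$ with $c>0$ independent of $k$, such that
\begin{equation}\label{eq:dk}
 E^{d_k}_\lambda=E^{d_k}_{\lambda_k}+E^{d_k}_{\lambda-\lambda_k}.
\end{equation}
Strict subadditivity of $E^0$ forces $\lambda_k\to\lambda$. By the first part, a
subsequence of $f_k$ converges, after translations, to a ground state $f$ for
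$d=0$. By Lemma \ref{lem:omega}, $DN(f)[f]>0$. Rescaling $f_k$ to power
$\lambda$ therefore gives
$E^{d_k}_\lambda\le E^{d_k}_{\lambda_k}-c(\lambda-\lambda_k)$ for large $k$. On
the other hand, $|V(a)|\lesssim a^4$ on bounded sets, so
$E^{d_k}_{\lambda-\lambda_k}\ge-C(\lambda-\lambda_k)^2$. These two bounds
contradict \eqref{eq:dk}.
\end{proof}

\appendix
\section{Some auxiliary bounds}\label{app}

Let $t\ge1$, and let $\chi:\Z\to(0,\infty)$ satisfy $\chi(x)\le t\chi(x\pm1)$.
The shifts $S^{\pm1}$ are bounded by $t$ in the norm $\|\chi\cdot\|_p$, for
$1\le p\le\infty$. Since $T_r=e^{-2ir}e^{ir(S+S^{-1})}$, we have for real $r$
\begin{align}
 \|\chi T_rf\|_p&\le e^{2|r|t}\|\chi f\|_p,\label{eq:weight}\\
 \|\chi\,(G*f)\|_p&\le\Big(\sum_y|G(y)|t^{|y|}\Big)\|\chi f\|_p .\label{eq:conv}
\end{align}
For $\chi(x)=t^x$ the two shifts have norms $t$ and $1/t$, so
\begin{equation}\label{eq:weight2}
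 \|T_rf\|_{(t)}\le e^{|r|(t+1/t)}\|f\|_{(t)} .
\end{equation}
If $\hat f(z):=\sum_xf(x)z^x$ converges absolutely, then
\begin{equation}\label{eq:gen}
 \widehat{T_rf}(z)=e^{ir\zeta(z)}\hat f(z),\qquad\zeta(z):=z+z^{-1}-2 .
\end{equation}
We call a function \emph{exponentially small} on a set if it is
$O(e^{-\eta|z|})$ there as $|z|\to\infty$, for some $\eta>0$.

\begin{lemma}\label{lem:PL}
Let $F$ be holomorphic near $\{|z|\ge R,\ |\arg z-\phi|\le\pi/3\}$, with
$|F(z)|\le e^{C|z|^{1/2}}$ on this set. If $F$ is exponentially small on the ray
$\arg z=\phi$, then it is exponentially small on $|\arg z-\phi|\le\pi/6$.
\end{lemma}

\begin{proof}
We may take $\phi=0$, so that $F(t)=O(e^{-\eta t})$. The function
$F(z)\exp(\eta e^{i\pi/4}z)$ is bounded on the boundary of
$\{|z|\ge R,\ 0\le\arg z\le\pi/3\}$, because $\cos\frac{7\pi}{12}<0$. It has
order at most one, so it is bounded inside by the Phragm\'en--Lindel\"of
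principle. Since $\cos\frac{5\pi}{12}>0$, the claim follows for
$0\le\arg z\le\pi/6$. Negative arguments are treated in the same way.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} M.~J.~Ablowitz and Z.~H.~Musslimani, Discrete diffraction managed
spatial solitons, Phys. Rev. Lett. 87 (2001), 254102.
\bibitem{AST} R.~Adami, E.~Serra, and P.~Tilli, Negative energy ground states
for the $L^2$-critical NLSE on metric graphs, Comm. Math. Phys. 352 (2017).
\bibitem{BL} H.~Brezis and E.~H.~Lieb, A relation between pointwise convergence
of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{CHL} M.-R.~Choi, D.~Hundertmark, and Y.-R.~Lee, Discrete diffraction
managed solitons: Threshold phenomena and rapid decay for general
nonlinearities, arXiv:1602.05755.
\bibitem{CL} M.-R.~Choi and Y.-R.~Lee, Ground states of the two-dimensional
dispersion managed nonlinear Schr\"odinger equation, arXiv:2409.14686.
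\bibitem{GLN} D.~Gontier, M.~Lewin, and F.~Q.~Nazar, The nonlinear Schr\"odinger
equation for orthonormal functions: existence of ground states, Arch. Ration.
Mech. Anal. 240 (2021).
\bibitem{HJT} Z.~He, C.~Ji, and Y.~Tao, Existence of normalized solutions to
nonlinear Schr\"odinger equations on lattice graphs, arXiv:2507.01591.
\bibitem{HL} D.~Hundertmark and Y.-R.~Lee, Super-exponential decay of
diffraction managed solitons, arXiv:0804.3783.
\bibitem{HLRZ} D.~Hundertmark, Y.-R.~Lee, T.~Ried, and V.~Zharnitsky, Solitary
waves in nonlocal NLS with dispersion averaged saturated nonlinearities,
arXiv:1707.06944.
\bibitem{JLMP} Ph.~Jaming, Yu.~Lyubarskii, E.~Malinnikova, and K.-M.~Perfekt,
Uniqueness for discrete Schr\"odinger evolutions, arXiv:1505.05398.
\bibitem{MA} R.~S.~MacKay and S.~Aubry, Proof of existence of breathers for
time-reversible or Hamiltonian networks of weakly coupled oscillators,
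Nonlinearity 7 (1994).
\bibitem{Moeser} J.~T.~Moeser, Diffraction managed solitons: asymptotic validity
and excitation thresholds, Nonlinearity 18 (2005).
\bibitem{Nagy} B.~Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion
und ihrer Ableitung, Acta Sci. Math. (Szeged) 10 (1941).
\bibitem{Weinstein} M.~I.~Weinstein, Excitation thresholds for nonlinear
localized modes on lattices, Nonlinearity 12 (1999).
\end{thebibliography}
\end{document}
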